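\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{problem}[theorem]{\bf Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\title{The Noether numbers of the extraspecial $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Noether number in characteristic zero is determined for every finite $2$-group whose Frattini subgroup has order two. For an extraspecial group of order $2^{1+2n}$ it equals $2n+2+\lfloor 2\sqrt n\rfloor$, except that it is smaller by one for one of the two groups when $n$ is a square. The square root comes from the theta correspondence between the symplectic and orthogonal groups over the field of two elements. As an application, a group of order $64$ is found whose Noether number is not attained on any multiplicity free representation, which settles a problem of Cziszter, Domokos and Sz\"oll\H{o}si. It follows also that the Noether number can exceed the large Davenport constant by an arbitrarily large amount.
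\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The Noether number}

Let $G$ be a finite group, and let $V$ be a finite dimensional $G$-module over a field whose characteristic does not divide $|G|$. Write $S(V)$ for the symmetric algebra of $V$, and $\beta(S(V)^G)$ for the largest degree in a minimal homogeneous generating system of its subalgebra of invariants. The {\it Noether number} $\beta(G)$ is the supremum of $\beta(S(V)^G)$ over all $V$. It is at most $|G|$ by \cite{noether}, \cite{fleischmann}, \cite{fogarty}, and it depends on the field only through the characteristic \cite{knop}. Apart from Section~\ref{subsec:char} we work in characteristic zero, so we take $\C$ as the base field.

For abelian $G$ the Noether number is the Davenport constant \cite{schmid}. Exact values for non-abelian groups are rare. They are known for the groups with a cyclic subgroup of index two and, in terms of the Davenport constant, for the generalized dihedral groups \cite{CzD:2}, for some further metacyclic groups \cite{Cz1}, \cite{han-zhang}, and for all groups of order less than $32$ by the work of Cziszter, Domokos and Sz\"oll\H{o}si \cite{CzDSz}. The $p$-groups with large Noether number were studied in \cite{Cz2}. The upper bounds in these papers come mostly from zero-sum sequences over the character group of a large abelian normal subgroup, combined with the reduction lemmas of \cite{CzD:1}.

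The extraspecial $2$-groups have no large abelian subgroups, and as far as we know their Noether numbers have been determined only in order $8$. For a group of order $2^{1+2n}$ with $n\ge 2$, the subgroup $Q_8$ gives the lower bound $2n+4$, while reduction modulo the center gives the upper bound $4n+2$. We prove that
\begin{equation}\label{eq:intro}
\beta(2^{1+2n}_{\eps})=2n+2+\lfloor 2\sqrt n\rfloor-
\begin{cases}1&\text{if $n=k^2$ and $\eps\ne(-1)^k$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is a special case of Theorem~\ref{thm:main}, which covers all central extensions of an elementary abelian $2$-group by a group of order two.

\subsection{Multiplicity free modules and the large Davenport constant}

Schmid \cite{schmid} showed that $\beta(G)$ is attained on the regular representation. For abelian groups, for groups with a cyclic subgroup of index two and for groups of order less than $32$ it is attained already on a multiplicity free module, and it was asked in \cite[Section~4.1]{CzDSz} whether this ever fails. We show that it fails for the central product $C_4\circ 2^{1+4}$, the Pauli group of two qubits.

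Geroldinger and Grynkiewicz \cite{GeGryn} asked whether $\beta(G)$ is bounded by the large Davenport constant $\mathsf D(G)$. The Heisenberg group of order $27$ violates this bound by one \cite{CzDSz}. For the groups in \eqref{eq:intro} the difference $\beta(G)-\mathsf D(G)$ turns out to tend to infinity.

\subsection{Outline of the paper}

Section~\ref{sec:table} contains the main theorem and a table of values. In Section~\ref{sec:harmonic} the problem is translated into a question on a system of commuting and anticommuting involutions. This system has far more symmetry than the original problem: the symmetric group permuting the tensor factors is enlarged to a classical group over $\F_2$. Section~\ref{sec:theta} exploits this symmetry, and the proof is completed in Section~\ref{sec:noether}. The applications and two open questions are given in Section~\ref{sec:observations}.

Section~\ref{sec:theta} follows the pattern of Howe's theta correspondence \cite{howe}, and its statements have known counterparts. Lemma~\ref{lemma:kudla} is a finite version of Kudla's filtration \cite{kudla}. The invariants used in Proposition~\ref{prop:first} are analogous to those of the Clifford groups found in \cite{NRS} and \cite{GNW}, and the proposition is close to a theorem of Montealegre-Mora and Gross \cite{MG}. Over finite fields of odd characteristic, Lemma~\ref{lemma:moves} corresponds to the preservation principle (see \cite{pan}), and Proposition~\ref{prop:triples}(i) to the chain of cuspidal unipotent representations of Adams and Moy \cite{adams-moy}. We need these statements over $\F_2$, so we prove all of them here.

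\section{The groups and their Noether numbers}\label{sec:table}

Throughout the paper $G$ is a finite group with a central subgroup $Z=\{1,z\}$ of order two such that $U:=G/Z$ is an elementary abelian $2$-group. We regard $U$ as a vector space over $\F_2$. The formulas
\[
g^2=z^{Q(gZ)},\qquad [g,h]=z^{(gZ,hZ)}
\]
define a quadratic form $Q$ on $U$ and its polar form $(u,v)=Q(u+v)+Q(u)+Q(v)$. The quadratic space $U$ determines $G$ up to isomorphism, and every quadratic space over $\F_2$ occurs in this way.

We recall some standard facts (see \cite[Sections 19--23]{aschbacher} and \cite{taylor}). Call $U$ {\it regular} if $Q$ vanishes on no non-zero vector of the radical of the polar form.
\begin{itemize}
\item A regular space of dimension $2n$ is non-degenerate, and it is determined by its {\it type} $\eps=\pm1$, defined by $\sum_{u}(-1)^{Q(u)}=\eps 2^n$. For $\eps=1$ it is an orthogonal sum of $n$ hyperbolic planes. For $\eps=-1$ one of these is replaced by the anisotropic plane, so $n\ge1$. The corresponding group is $2^{1+2n}_\eps$, which is extraspecial for $n\ge1$.
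\item There is a unique regular space of dimension $2n+1$. Its radical is spanned by a vector $c$ with $Q(c)=1$. The corresponding group is the Pauli group $C_4\circ 2^{1+2n}$.
\item A regular space contains an isometric copy of each regular space of smaller dimension.
\end{itemize}

For $j\ge0$ let $U_j$ be the regular space of dimension $\lceil j^2/2\rceil$, taken of type $(-1)^{j/2}$ when $j$ is even. (For odd $j$ the dimension is odd.) Let $X_j$ be the corresponding group. Thus $X_0,X_1,X_2,\dots$ is the increasing chain
\[
C_2,\quad C_4,\quad Q_8,\quad C_4\circ 2^{1+4},\quad 2^{1+8}_+,\quad C_4\circ 2^{1+12},\quad 2^{1+18}_-,\quad\dots
\]
Denote by $j(G)$ the largest $j$ for which $U$ has a subspace isometric to $U_j$.

\begin{theorem}\label{thm:main}
We have
\[\beta(G)=\log_2|G|+1+j(G).\]
\end{theorem}

Formula \eqref{eq:intro} follows from this and the facts listed above, and so does
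\[
\beta(C_4\circ 2^{1+2n})=2n+3+\lfloor\sqrt{4n+2}\rfloor .
\]
The first values are the following.
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\ \hline
\beta(2^{1+2n}_+)&5&8&11&14&16&18&21&23&25\\
\beta(2^{1+2n}_-)&6&8&11&13&16&18&21&23&26\\
\beta(C_4\circ 2^{1+2n})&7&10&12&15&17&20&22&24&27
\end{array}
\]
Five groups in the table of \cite{CzDSz} fall under Theorem~\ref{thm:main}: the three groups in the first column above, and the direct products of $C_2$ with $Dih_8$ and with $Q_8$. For the last two the theorem gives $6$ and $7$. All five values agree with that table.

\section{Harmonic vectors}\label{sec:harmonic}

\subsection{Tensors and indecomposable invariants}

Let $W_1,\dots,W_s$ be irreducible $G$-modules with invariant Hermitian inner products, and put $W=W_1\otimes\dots\otimes W_s$. For $I\subseteq\{1,\dots,s\}$ and $g\in G$ let $g_I$ be the operator on $W$ that acts as $g$ on the factors indexed by $I$ and as the identity on the others. Let $W^I$ be the subspace fixed by all $g_I$, $g\in G$. A tensor in $W$ is {\it harmonic} if it is orthogonal to $W^I$ for every non-empty $I$. The following lemma is a multilinear form of the well known relation between the Noether number and the Hilbert ideal.

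\begin{lemma}\label{lemma:tensors}
\begin{enumerate}
\item[(i)] Fix a decomposition of a $G$-module $V$ into irreducible summands. If $\beta(S(V)^G)>s\ge1$, then there are summands $W_1,\dots,W_s$, with repetitions allowed, and a non-zero harmonic tensor in $W_1\otimes\dots\otimes W_s$. The tensor can be chosen invariant under the interchange of any two factors that are the same summand.
\item[(ii)] If there is a non-zero harmonic tensor with $s$ factors, then $\beta(G)\ge s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathfrak h$ be the ideal of $S(V)$ generated by the homogeneous invariants of positive degree. If $\mathfrak h$ contained all elements of degree $s$, then averaging over $G$ would show that all invariants of degree greater than $s$ are decomposable. So some linear form on $S(V)$ vanishes on $\mathfrak h$ but not on some product $W_1\cdots W_s$ of summands. Its composition with the multiplication map $W\to S(V)$ vanishes on $W^I$ for $I\neq\emptyset$, and it has the stated symmetry. Represent it by a vector, using the inner product.

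(ii) Take $V=W_1\oplus\dots\oplus W_s\oplus W^*$. The component of $S(V)$ of multidegree $(1,\dots,1)$ is $W\otimes W^*$. Suppose that a product of two multihomogeneous invariants of positive degree lies in this component. Then one of the two does not involve $W^*$, so the product lies in $W^I\otimes W^*$ for some $I\ne\emptyset$. Since these $W^I$ do not span $W$, the invariant corresponding to the identity map of $W$ is indecomposable.
\end{proof}

\subsection{Modules over a pair of spaces}

Let $E$ be a finite dimensional $\F_2$-space with an alternating form $\langle\ ,\ \rangle$, and let $U$ be a quadratic space over $\F_2$. Both may be degenerate. By an {\it $(E,U)$-module} we mean a finite dimensional complex vector space with invertible operators $T(e,u)$, where $e\in E$ and $u\in U$, satisfying
\begin{align}
T(e,u)T(e,v)&=T(e,u+v),\label{R1}\\
T(e,u)T(e',u)&=(-1)^{\langle e,e'\rangle Q(u)}\,T(e+e',u),\label{R2}\\
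T(e,u)T(e',v)&=(-1)^{\langle e,e'\rangle (u,v)}\,T(e',v)T(e,u).\label{R3}
\end{align}
It follows that $T(e,0)=T(0,u)=T(e,u)^2=1$, and that the operators
\[
P_e=\frac1{|U|}\sum_{u\in U}T(e,u)\quad(e\in E),\qquad
P_u=\frac1{|E|}\sum_{e\in E}T(e,u)\quad(u\in U,\ Q(u)=0)
\]
are projections. A vector is {\it harmonic} if it is annihilated by $P_e$ for all non-zero $e\in E$. The pair $(E,U)$ is {\it admissible} if some $(E,U)$-module contains a non-zero harmonic vector.

\begin{example}\label{ex:tensor}
Let $W=W_1\otimes\dots\otimes W_s$ be as above, and let $C$ be the set of indices $i$ such that $z$ acts on $W_i$ as $-1$. Identify the subsets of $\{1,\dots,s\}$ with the vectors of $\F_2^s$, and put
\[
E=\{I: |I\cap C|\text{ is even}\},\qquad \langle I,J\rangle=|I\cap J\cap C|\bmod 2 .
\]
The form is alternating on $E$, and $\dim E\ge s-1$. For $I\in E$ we have $z_I=1$, so we may set $T(I,gZ)=g_I$. The definition of $Q$ and of its polar form shows that $W$ becomes an $(E,U)$-module. For $I\in E$ the operator $P_I$ is the orthogonal projection onto $W^I$, and for $I\notin E$ we have $W^I=0$. Hence the two meanings of ``harmonic'' agree. If $C=\{1,\dots,s\}$ and $s$ is odd, then $E$ is non-degenerate of dimension $s-1$.
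\end{example}

\subsection{Removing the radicals}

\begin{lemma}\label{lemma:radical}
Let $(E,U)$ be admissible. If $E$ is degenerate or $U$ is not regular, then there are a subspace $E'\subseteq E$ and a hyperplane $U'\subset U$ such that $(E',U')$ is admissible and
\[\dim E'-\dim U'\ge \dim E-\dim U.\]
\end{lemma}

\begin{proof}
Let $f$ be a non-zero harmonic vector.

Suppose that $e_0\neq0$ lies in the radical of $E$. The operators $T(e_0,u)$ form a representation of $U$ and commute with all $T(e,v)$. Projecting $f$ to a common eigenspace, we may assume that $T(e_0,u)=(-1)^{\lambda(u)}$ for a linear form $\lambda$ on $U$. Here $\lambda\ne0$, because $P_{e_0}f=0$. Let $U'=\ker\lambda$, and let $E'$ be a complement of $\F_2e_0$ in $E$. For non-zero $e\in E'$ we get
\[
\frac1{|U'|}\sum_{u\in U'}T(e,u)f=(P_e+P_{e+e_0})f=0 .
\]

Suppose next that $u_0\neq0$ lies in the radical of $U$ and $Q(u_0)=0$. In the same way we may assume that $T(e,u_0)=(-1)^{\mu(e)}$ for a linear form $\mu$ on $E$. Let $E'=\ker\mu$, and let $U'$ be a complement of $\F_2u_0$ in $U$. For $e\in E'$ the average of $T(e,u)$ over $u\in U'$ equals $P_e$, so $f$ is harmonic for $(E',U')$.
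\end{proof}

\section{The theta correspondence over the field of two elements}\label{sec:theta}

In this section $E$ is non-degenerate of dimension $2m$, and $U$ is non-degenerate of dimension $2n$ and type $\eps$. Their isometry groups are denoted by $Sp(E)$ and $O(U)$. We write
\[
t_e(x)=x+\langle x,e\rangle e\quad(e\in E),\qquad r_u(x)=x+(x,u)u\quad(u\in U,\ Q(u)=1)
\]
for the transvections and the reflections, with $t_0=1$. We use three classical facts (see \cite{taylor}). The transvections generate $Sp(E)$. The map $\sgn(g)=(-1)^{\rank(g-1)}$ is a character of $O(U)$. Finally, by Witt's theorem every isometry between subspaces of $E$, or of $U$, extends to the whole space.

The symbol $\Hy$ denotes a hyperbolic plane, symplectic or quadratic according to the context. For a finite set $X$ we write $\C[X]$ for the space of functions on $X$, with the basis $\delta_x$, $x\in X$.

\subsection{The module $\omega(E,U)$}

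If $E=\Hy$ has the basis $e_1,e_2$, then $\C[U]$ is an $(E,U)$-module with
\begin{equation}\label{eq:model1}
\begin{gathered}
T(e_1,u)\delta_x=(-1)^{(u,x)}\delta_x,\qquad T(e_2,u)\delta_x=\delta_{x+u},\\
T(e_1+e_2,u)=(-1)^{Q(u)}T(e_1,u)T(e_2,u).
\end{gathered}
\end{equation}
If $U=\Hy$ has the basis $u_1,u_2$ with $Q(u_1)=Q(u_2)=0$, then $\C[E]$ is an $(E,U)$-module with
\begin{equation}\label{eq:model2}
\begin{gathered}
T(e,u_1)\delta_x=(-1)^{\langle e,x\rangle}\delta_x,\qquad T(e,u_2)\delta_x=\delta_{x+e},\\
T(e,u_1+u_2)=T(e,u_1)T(e,u_2).
\end{gathered}
\end{equation}
The relations \eqref{R1}--\eqref{R3} are checked directly in both cases. The tensor product of an $(E',U)$-module and an $(E'',U)$-module is an $(E'\perp E'',U)$-module via $T(e'+e'',u)=T(e',u)\otimes T(e'',u)$. The same construction applies to orthogonal decompositions of $U$.

Hence a symplectic basis of $E$ makes $\C[U^m]$ an $(E,U)$-module, which we denote by $\omega=\omega(E,U)$. It is irreducible, since its operators generate all diagonal matrices and all translations. On the other hand, the algebra defined by \eqref{R1}--\eqref{R3} is generated by $4mn$ involutions that commute up to sign, so its dimension is at most $2^{4mn}=(\dim\omega)^2$. Therefore it is a full matrix algebra, and {\it every $(E,U)$-module is a direct sum of copies of $\omega$}. Comparing dimensions we obtain
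\begin{equation}\label{eq:tensor}
\begin{aligned}
\omega(E'\perp E'',U)&\cong\omega(E',U)\otimes\omega(E'',U),\\
\omega(E,U'\perp U'')&\cong\omega(E,U')\otimes\omega(E,U'').
\end{aligned}
\end{equation}
In particular, for $\eps=1$ we have a second model $\omega\cong\C[E^n]$.

\begin{lemma}\label{lemma:weil}
There is a representation $\rho$ of $Sp(E)\times O(U)$ on $\omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho(\gamma,g)T(e,u)\rho(\gamma,g)^{-1}=T(\gamma e,gu)$ for $\gamma\in Sp(E)$ and $g\in O(U)$.
\item[(ii)] $\displaystyle \rho(r_u)=2^{-m}\sum_{e\in E}T(e,u)$ and $\displaystyle \rho(t_e)=\eps2^{-n}\sum_{u\in U}(-1)^{Q(u)}T(e,u)$.
\item[(iii)] $O(U)$ acts on each model $\C[U^m]$ by the natural permutations. If $\eps=1$, the same holds for $Sp(E)$ and each model $\C[E^n]$.
\item[(iv)] The isomorphisms \eqref{eq:tensor} are equivariant for $Sp(E')\times Sp(E'')\times O(U)$ and for $Sp(E)\times O(U')\times O(U'')$, respectively.
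\end{enumerate}
\end{lemma}

\begin{proof}
Fix a model $\C[U^m]$ and let $O(U)$ act by permutations. Then (i) holds for $O(U)$. For $m=1$ and $Q(u)=1$, formula \eqref{eq:model1} shows that $\frac12\sum_eT(e,u)$ sends $\delta_x$ to $\delta_x$ if $(x,u)=0$, and to $\delta_{x+u}$ otherwise. Taking tensor powers gives the first formula in (ii).

Let $S_e$ be the right hand side of the second formula in (ii). It commutes with $O(U)$. Substituting $u+x$ for $u$ gives, for every $x\in U$,
\begin{equation}\label{eq:gauss}
\eps2^{-n}\sum_{u\in U}(-1)^{Q(u)+(u,x)}T(e,u)=(-1)^{Q(x)}T(e,x)S_e .
\end{equation}
The same substitution shows that $S_e$ acts as $(-1)^{Q(x)}$ on the subspace where $T(e,u)=(-1)^{(u,x)}$ for all $u$. So $S_e$ is an involution. It is also a symmetric matrix with entries in $\mathbb Z[\frac12]$, since the $T(e,u)$ are signed permutation matrices with square $1$. If $\langle e,e'\rangle=0$, then $S_e$ commutes with $T(e',x)$. If $\langle e,e'\rangle=1$, then \eqref{R3}, \eqref{eq:gauss} and \eqref{R2} give
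\[
S_eT(e',x)=(-1)^{Q(x)}T(e',x)T(e,x)S_e=T(e+e',x)S_e .
\]
Thus in all cases conjugation by $S_e$ sends $T(e',x)$ to $T(t_ee',x)$.

Suppose that $t_{e_1}\cdots t_{e_k}=1$ for some $e_1,\dots,e_k\in E$. By Schur's lemma the real orthogonal matrix $S_{e_1}\cdots S_{e_k}$ is $\pm1$. To define $\rho$ on $Sp(E)$ we have to show that it is $1$. Under the second isomorphism in \eqref{eq:tensor} the operator $S_e$ becomes $S_e\otimes S_e$, so we may assume $n=1$. If $U=\Hy$, then in the model \eqref{eq:model2} we have $S_e\delta_x=\delta_{t_ex}$, and we are done. If $U$ is anisotropic, take $\theta\in O(U)$ of order $3$. It acts freely on $U^m\setminus\{0\}$. Consider the ring of matrices over $\mathbb Z[\frac12]$ that commute with $\theta$. Taking the $(0,0)$ entry modulo $3$ is a homomorphism from this ring to $\F_3$. The three matrices $T(e,u)$ with $u\neq0$ have the same $(0,0)$ entry, so
\[
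S_e=-\tfrac12\Bigl(1-\sum_{u\ne0}T(e,u)\Bigr)
\]
is mapped to $1$. Hence the product cannot be $-1$.

We have now proved (i), (ii) and the second part of (iii). The model belonging to another symplectic basis is identified with ours by some $\rho(\gamma)$, $\gamma\in Sp(E)$, which commutes with $O(U)$. This completes (iii). Finally, (iv) follows from (iii) for the orthogonal groups and from (ii) for the symplectic groups.
\end{proof}

In the model $\C[U^m]$ the representation $\rho$ is real orthogonal, hence self-dual, and the $P_e$ and $P_u$ are orthogonal projections.

\subsection{First occurrence}

From here on the two spaces play symmetric roles. Let $Y$ be one of $E$ and $U$, and let $Y'$ be the other. We write $\omega(Y,Y')$ for $\omega(E,U)$ and $T(y,y')$ for its operators, regardless of the order of the arguments. The isometry group of $Y$ is denoted by $\Gamma(Y)$.

An {\it isotropic vector} is any non-zero vector of $E$, or a non-zero vector $u\in U$ with $Q(u)=0$. The group $\Gamma(Y)$ is transitive on the isotropic vectors of $Y$. Given such a vector $y$, we can write $Y=\Hy\perp Y_-$, where $y$ is the first basis vector of $\Hy$. The stabilizer of $y$ is $N_y\rtimes\Gamma(Y_-)$, where $N_y$ is the kernel of its action on $y^\perp/\F_2y$.

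\begin{lemma}\label{lemma:kudla}
Let $y'\in Y'$ be isotropic. Put $\omega_-=\omega(Y,Y'_-)$, so that $\omega=\C[Y]\otimes\omega_-$. Then $P_{y'}\omega=\delta_0\otimes\omega_-$, and the space of $N_{y'}$-fixed vectors is
\begin{equation}\label{eq:kudla}
\omega^{N_{y'}}=(\delta_0\otimes\omega_-)\ \oplus\bigoplus_{y\in Y\text{ isotropic}}\delta_y\otimes P_y\omega_- .
\end{equation}
In particular, $N_{y'}$ acts trivially on $P_{y'}\omega$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:model1} and \eqref{eq:model2}.

Let $Y'=E$ and $y'=e_1$. The group $N_{e_1}$ acts simply transitively on the vectors $e_2+e+ae_1$, where $e\in E_-$ and $a\in\F_2$. It is therefore generated by the elements $t_{e_1+e}t_e$ with $e\in E_-$: these belong to $N_{e_1}$, they send $e_2$ to $e_2+e+e_1$, and they include $t_{e_1}$. By \eqref{eq:gauss}, the element $t_{e_1+e}t_e$ acts on $\delta_x\otimes\omega_-$ as $(-1)^{Q(x)}T(e,x)$. Hence there are no non-zero fixed vectors in this summand if $Q(x)=1$, and the fixed vectors form $\delta_x\otimes P_x\omega_-$ if $Q(x)=0$.

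Let $Y'=U$ and $y'=u_1$. The group $N_{u_1}$ consists of the maps $g_w$, $w\in U_-$, given by
\[
g_wu_1=u_1,\qquad g_wv=v+(v,w)u_1\quad(v\in U_-),\qquad g_wu_2=u_2+w+Q(w)u_1 .
\]
Define an involution $A_w$ of $\omega$ by
\begin{equation}\label{eq:siegel}
A_w(\delta_x\otimes\xi)=\delta_x\otimes T(x,w)\xi\qquad(x\in E,\ \xi\in\omega_-).
\end{equation}
Then $A_wT(e,v)A_w=T(e,g_wv)$ for all $v\in U$. Indeed, this is clear for $v=u_1$, it follows from \eqref{R3} for $v\in U_-$, and it follows from \eqref{R2} for $v=u_2$. So $\rho(g_w)$ is a scalar multiple of $A_w$. The operator $A_w$ is the identity on $P_{u_1}\omega$. The operator $\rho(g_w)$ fixes a non-zero vector of this subspace, namely $P_{u_1}\delta_0$ in the model $\C[U^m]$, which is a combination of basis vectors with positive coefficients. Therefore $\rho(g_w)=A_w$, and \eqref{eq:kudla} follows.
\end{proof}

A {\it tower} is a sequence of spaces $Y'_0,\ Y'_0\perp\Hy,\ Y'_0\perp\Hy\perp\Hy,\dots$, where $Y'_0$ has no isotropic vector. There is one symplectic tower, and there is one quadratic tower of each type. Fix $Y$, and let $Y'$ run through a tower. Each step tensors the $\Gamma(Y)$-module $\omega(Y,Y')$ by $\C[Y]$. This module contains the trivial module, and its high tensor powers contain the regular one. Hence every irreducible $\Gamma(Y)$-module $\pi$ occurs in $\omega(Y,Y')$ precisely from some member of the tower on. That member is called the {\it first occurrence} of $\pi$ in the tower.

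\begin{proposition}\label{prop:first}
The common kernel in $\omega(Y,Y')$ of the projections $P_{y'}$, where $y'\in Y'$ is isotropic, is the sum of the isotypic components of those irreducible $\Gamma(Y)$-modules whose first occurrence is $Y'$.
\end{proposition}

\begin{proof}
We may assume that $Y'$ has isotropic vectors. The common kernel is the orthogonal complement of $K=\sum_{y'}P_{y'}\omega$. Each summand of $K$ is isomorphic to $\omega_-=\omega(Y,Y'_-)$ as a $\Gamma(Y)$-module. So it is enough to show that every equivariant map $\omega_-\to\omega$ has its image in $K$. By self-duality this means that
\begin{equation}\label{eq:doubling}
(\omega\otimes\omega_-)^{\Gamma(Y)}\subseteq K\otimes\omega_- .
\end{equation}

The space $\widetilde Y=Y'\perp Y'_-$ is a sum of $l=\dim Y'-1$ hyperbolic planes. Let $a_i,b_i$ $(1\le i\le l)$ be their standard bases, and let $L$ and $L'$ be the spans of the $a_i$ and of the $b_i$. Then
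\[
\omega\otimes\omega_-\cong\omega(Y,\widetilde Y)\cong\C[Y^l]=\C[\Hom(L,Y)],
\]
with $\Gamma(Y)$ acting by permutations. The vectors fixed by all $T(y,a)$ with $y\in Y$, $a\in L$ form the line $\C\delta_0$. Let $M$ be the span of the vectors $\rho(\gamma)\delta_0$, $\gamma\in\Gamma(\widetilde Y)$. Since $l+\dim Y'>2l$, the subspace $\gamma L$ contains an isotropic vector $y'$ of $Y'$, and $P_{y'}$ fixes $\rho(\gamma)\delta_0$. Hence $M\subseteq K\otimes\omega_-$. It remains to show that $M$ contains all $\Gamma(Y)$-invariant functions on $\Hom(L,Y)$.

Let $L_0$ be a subspace of $L$. The indicator function of $\{x: L_0\subseteq\ker x\}$ is fixed by all $T(y,a)$ with $a\in L_0\oplus(L_0^\perp\cap L')$. By Witt's theorem the latter subspace has the form $\gamma L$. So this indicator function is a multiple of $\rho(\gamma)\delta_0$, and it belongs to $M$.

If $Y=U$, then for $a\in L$ the operator $\rho(t_a)$ is multiplication by $(-1)^{Q(x(a))}$. If $Y=E$, then by \eqref{eq:siegel} multiplication by $(-1)^{\langle x(a_i),x(a_{i'})\rangle}$ belongs to $\rho(\Gamma(\widetilde Y))$ for $i\ne i'$. In both cases the values of these functions at $x$ determine the pull-back to $L$ of the form of $Y$. Hence $M$ is stable under multiplication by every function of this pull-back.

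By descending induction on $L_0$ it follows that $M$ contains the indicator function of the set of all $x$ with kernel exactly $L_0$ and with a given pull-back. By Witt's theorem the non-empty sets of this kind are the $\Gamma(Y)$-orbits. This proves \eqref{eq:doubling}.
\end{proof}

\subsection{Primitive representations}

Call an irreducible $\Gamma(Y)$-module {\it primitive} if it has no non-zero $N_y$-fixed vector for any isotropic $y\in Y$. This is a weak form of cuspidality.

\begin{lemma}\label{lemma:primitive}
Let $\pi$ be an irreducible $\Gamma(Y)$-module with first occurrence $Y'$ in some tower.
\begin{enumerate}
\item[(i)] If $\pi$ is primitive, and $\pi'$ is an irreducible $\Gamma(Y')$-module such that $\pi\otimes\pi'$ occurs in $\omega(Y,Y')$, then $\pi'$ is primitive.
\item[(ii)] There are a space $Y_1$ in the tower of $Y$ with $\dim Y_1\le\dim Y$, and a primitive $\Gamma(Y_1)$-module whose first occurrence $Y_1'$ in the tower of $Y'$ satisfies
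\[\dim Y_1'-\dim Y_1\ge\dim Y'-\dim Y.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a space $Y''$ in the tower of $Y'$ consider the $\Gamma(Y)$-submodule
\[
J(Y'')=\bigoplus_{y\in Y\text{ isotropic}}\delta_y\otimes P_y\,\omega(Y,Y'')
\]
of $\C[Y]\otimes\omega(Y,Y'')=\omega(Y,\Hy\perp Y'')$. It is zero if $Y$ has no isotropic vector. Otherwise we apply Lemma~\ref{lemma:kudla} with the roles of the spaces exchanged, together with Lemma~\ref{lemma:weil}(iv). They show that $J(Y'')$ is induced from the module $\omega(Y_-,Y'')$ of $N_y\rtimes\Gamma(Y_-)$, on which $N_y$ acts trivially. By Frobenius reciprocity, $\pi$ occurs in $J(Y'')$ if and only if the $\Gamma(Y_-)$-modules $\pi^{N_y}$ and $\omega(Y_-,Y'')$ have a common constituent.

(i) If $\pi'$ has a non-zero $N_{y'}$-fixed vector, then by \eqref{eq:kudla} the module $\pi$ occurs in $\omega(Y,Y'_-)$ or in $J(Y'_-)$. The first is excluded because $Y'$ is the first occurrence, and the second because $\pi$ is primitive.

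(ii) We use induction on $\dim Y$. If $\pi$ is not primitive, take an irreducible constituent of the $\Gamma(Y_-)$-module $\pi^{N_y}$, and let $Y''$ be its first occurrence. Then $\pi$ occurs in $J(Y'')$, so $\dim Y'\le\dim Y''+2$. Thus $\dim Y''-\dim Y_-\ge\dim Y'-\dim Y$, and the induction hypothesis applies to this constituent.
\end{proof}

Call the triple $(m,n,\eps)$ {\it primitive} if $\omega(E,U)$ contains $\sigma\otimes\pi$ for some primitive $Sp(E)$-module $\sigma$ and some primitive $O(U)$-module $\pi$. By Lemma~\ref{lemma:primitive}(i), each first occurrence of a primitive module yields a primitive triple. Note that
\begin{equation}\label{eq:killed}
P_y(\sigma\otimes\pi)=0\qquad\text{for every isotropic vector $y$ of $E$ or of $U$.}
\end{equation}
Indeed, $P_y$ commutes with $N_y$ and its image is fixed by $N_y$, whereas $\sigma\otimes\pi$ has no non-zero $N_y$-fixed vector.

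The next proof compares two class sums, in the way Casimir operators are compared for real dual pairs.

\begin{lemma}\label{lemma:moves}
If $(m,n,\eps)$ is primitive, then so are
\[(2n-m,\ n,\ \eps)\qquad\text{and}\qquad(m,\ 2m+1-n,\ -\eps).\]
\end{lemma}

\begin{proof}
Consider the central elements $\mathbf r=\sum_{Q(u)=1}r_u$ and $\mathbf t=\sum_{e\in E}t_e$ of the group algebras of $O(U)$ and $Sp(E)$. Sum the operators $T(e,u)$, and then the operators $(-1)^{Q(u)}T(e,u)$, over all $e$ and $u$ in the two possible orders. By Lemma~\ref{lemma:weil}(ii) we get
\begin{align*}
2^{2n}\sum_{e\in E}P_e&=2^{2m}\sum_{Q(u)=0}P_u+2^m\rho(\mathbf r),\\
\eps2^n\rho(\mathbf t)&=2^{2m}\sum_{Q(u)=0}P_u-2^m\rho(\mathbf r).
\end{align*}
On $\sigma\otimes\pi$ both sums of projections reduce to $P_0=1$, by \eqref{eq:killed}. Therefore
\begin{equation}\label{eq:eigenvalues}
\mathbf r\text{ acts on $\pi$ as }2^{2n-m}-2^m,\qquad
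\mathbf t\text{ acts on $\sigma$ as }\eps\,(2^{2m+1-n}-2^n).
\end{equation}

The character $\sgn$ is trivial on the groups $N_u$, since $g_w-1$ has rank two for $w\neq0$. So $\pi\otimes\sgn$ is primitive, and its first occurrence yields a primitive triple $(m',n,\eps)$. As $\sgn(r_u)=-1$, formula \eqref{eq:eigenvalues} applied to both triples gives
\[2^{2n-m'}-2^{m'}=2^m-2^{2n-m}.\]
The left hand side is strictly decreasing in $m'$, whence $m'=2n-m$.

Similarly, the first occurrence of $\sigma$ in the tower of type $-\eps$ yields a primitive triple $(m,n',-\eps)$, and \eqref{eq:eigenvalues} gives
\[2^{2m+1-n'}-2^{n'}=2^n-2^{2m+1-n}.\]
Hence $n'=2m+1-n$.
\end{proof}

\begin{proposition}\label{prop:triples}
\begin{enumerate}
\item[(i)] For every $k\ge0$ the two triples $(k^2\pm k,\ k^2,\ (-1)^k)$ are primitive.
\item[(ii)] If $(m,n,\eps)$ is primitive and $k=|m-n|$, then $n\ge k^2$. If $n=k^2$, then $\eps=(-1)^k$.
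\end{enumerate}
\end{proposition}

\begin{proof}
(i) The triple $(0,0,1)$ is primitive. The second move of Lemma~\ref{lemma:moves} takes $(k^2+k,k^2,(-1)^k)$ to $((k+1)^2-(k+1),(k+1)^2,(-1)^{k+1})$. The first move takes this to $((k+1)^2+(k+1),(k+1)^2,(-1)^{k+1})$.

(ii) For $k=0$ this holds because the zero space has type $1$. Let $k\ge1$. By the first move we may assume $m=n-k$. By the second move $(n-k,\,n-2k+1,\,-\eps)$ is primitive, and its first two entries differ by $k-1$. By induction $n-2k+1\ge(k-1)^2$, with equality only if $-\eps=(-1)^{k-1}$.
\end{proof}

\section{Noether numbers}\label{sec:noether}

\subsection{Regular spaces of odd dimension}\label{subsec:odd}

For the Pauli groups the two spaces exchange their roles. Let $E$ be non-degenerate, and let $U=U^\circ\perp\F_2c$ be regular of odd dimension, so that $U^\circ$ is non-degenerate and $Q(c)=1$. The operators $T(e,c)$ commute with all the others. Hence every $(E,U)$-module is a direct sum of modules on which
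\[T(e,c)=(-1)^{q(e)}\qquad(e\in E)\]
for some function $q:E\to\F_2$. By \eqref{R2}, $q$ is a quadratic form with polar form $\langle\ ,\ \rangle$. On such a module put
\[
T'(u,e)=(-1)^{q(e)Q(u)}\,T(e,u)\qquad(u\in U^\circ,\ e\in E).
\]
The relations \eqref{R2} and \eqref{R1} turn into
\[
T'(u,e)T'(u,e')=T'(u,e+e'),\qquad T'(u,e)T'(v,e)=(-1)^{(u,v)q(e)}T'(u+v,e),
\]
and \eqref{R3} is unchanged. So we obtain a module over the pair formed by the symplectic space $U^\circ$ and the quadratic space $(E,q)$, that is, a multiple of $\omega(U^\circ,(E,q))$.

If $q(e)=1$, then $P_e=0$. If $q(e)=0$, then $P_e$ is the average of $T'(u,e)$ over $u\in U^\circ$. Consequently the harmonic vectors are those annihilated by the projections attached to the isotropic vectors of $(E,q)$. They are described by Proposition~\ref{prop:first} with $Y=U^\circ$ and $Y'=(E,q)$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
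If $(E,U)$ is admissible and $j=\dim E-\dim U\ge1$, then $U$ has a subspace isometric to $U_j$.
\end{proposition}

\begin{proof}
The spaces $U_j$ form an increasing chain. So by repeated use of Lemma~\ref{lemma:radical} we may assume that $E$ is non-degenerate and $U$ is regular.

Suppose that $U$ has dimension $2n$ and type $\eps$. Then $j=2k$ is even. By Proposition~\ref{prop:first} some irreducible $O(U)$-module has first occurrence $E$. Lemma~\ref{lemma:primitive} provides a primitive triple $(m_1,n_1,\eps)$ with $n_1\le n$ and $m_1-n_1\ge k$. By Proposition~\ref{prop:triples}(ii) we have $n\ge k^2$, with equality only if $\eps=(-1)^k$. Thus either $\dim U>\dim U_j$ or $U\cong U_j$.

Suppose that $\dim U=2m+1$. Then $j=2k-1$ is odd. By Section~\ref{subsec:odd}, some irreducible $Sp(U^\circ)$-module has first occurrence $(E,q)$ for a suitable $q$, and $\dim E=2(m+k)$. Lemma~\ref{lemma:primitive} provides a primitive triple $(m_1,n_1,\eps)$, where $\eps$ is the type of $q$, with $m_1\le m$ and $k_1:=n_1-m_1\ge k$. By Proposition~\ref{prop:triples}(ii),
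\begin{equation}\label{eq:odd}
m\ge m_1\ge k_1^2-k_1\ge k^2-k .
\end{equation}
Hence $\dim U\ge 2k^2-2k+1=\dim U_j$, and $U$ contains a copy of $U_j$. For later use we note that if $m=k^2-k$, then equality holds throughout \eqref{eq:odd}, so $k_1=k$, $n_1=k^2$, and $q$ has type $(-1)^k$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
$\beta(X_j)\ge\dim U_j+j+2$.
\end{proposition}

\begin{proof}
Put $s=\dim U_j+j+1$, which is odd. By Lemma~\ref{lemma:tensors}(ii) it suffices to find a non-zero harmonic tensor with $s$ factors. Let $V$ be an irreducible $X_j$-module on which $z$ acts as $-1$. All factors will be $V$ or $V^*$, so the space $E$ of Example~\ref{ex:tensor} is non-degenerate of dimension $s-1$.

If $j=2k$, then $\dim E=2(k^2+k)$. The module $V^{\otimes s}$ is a non-zero multiple of $\omega(E,U_j)$. It contains a non-zero harmonic vector by Proposition~\ref{prop:triples}(i) and \eqref{eq:killed}.

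If $j=2k-1$, then $\dim U^\circ=2(k^2-k)$ and $\dim E=2k^2$. The center of $X_j$ is cyclic of order four, and one of its generators acts on $V$ as $i=\sqrt{-1}$. Take $W=V^{\otimes a}\otimes (V^*)^{\otimes b}$ with $a+b=s$. If $I\in E$ contains $a'$ indices of the first kind and $b'$ of the second, then $T(I,c)$ is the scalar $(-1)^{q(I)}=i^{a'-b'}$. Therefore
\[
\sum_{I\in E}(-1)^{q(I)}=\mathrm{Re}\bigl((1+i)^a(1-i)^b\bigr)=2^{s/2}\cos\frac{\pi(a-b)}4 ,
\]
and so
\begin{equation}\label{eq:type}
\text{$q$ has type $1$ if and only if }a-b\equiv\pm1\pmod 8 .
\end{equation}
As $s\ge3$, we can choose $a-b\in\{1,3\}$ so that $q$ has type $(-1)^k$. Then $W$ contains a non-zero harmonic vector by Section~\ref{subsec:odd}, Proposition~\ref{prop:triples}(i) and \eqref{eq:killed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\log_2|G|=\dim U+1$.

Let $s=\beta(G)-1$. By Lemma~\ref{lemma:tensors}(i) and Example~\ref{ex:tensor} there is an admissible pair $(E,U)$ with $\dim E\ge s-1$. Proposition~\ref{prop:upper} gives $\dim E\le\dim U+j(G)$. Hence $\beta(G)\le\dim U+j(G)+2$.

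For the reverse inequality we use \cite[Theorem~4.3]{CzD:2}: if $X$ is a normal subgroup of $G$ and $G/X$ is abelian, then $\beta(G)\ge\beta(X)+\beta(G/X)-1$. Put $j=j(G)$, and let $X\cong X_j$ be the preimage in $G$ of a subspace isometric to $U_j$. The group $G/X$ is elementary abelian of rank $\dim U-\dim U_j$, so its Noether number is $\dim U-\dim U_j+1$. By Proposition~\ref{prop:lower} we get $\beta(G)\ge\dim U+j+2$.
\end{proof}

\section{Consequences and open questions}\label{sec:observations}

\subsection{Multiplicity free representations}

The group $X_3=C_4\circ 2^{1+4}$ has order $64$. Besides $32$ modules of dimension one, on which $z$ acts trivially, it has two irreducible modules $V$ and $V^*$, both of dimension four.

\begin{theorem}\label{thm:multfree}
Let $G=C_4\circ 2^{1+4}$. Then $\beta(G)=10$, whereas $\beta(S(M)^G)\le9$ for every multiplicity free $G$-module $M$.
\end{theorem}

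\begin{proof}
The first claim is a case of Theorem~\ref{thm:main}. Suppose that $M$ is multiplicity free and $\beta(S(M)^G)=10$. By Lemma~\ref{lemma:tensors}(i) there is a non-zero harmonic tensor $f$ in a product $W$ of nine irreducible modules, and $f$ is symmetric in any two isomorphic factors. Let $E$ be as in Example~\ref{ex:tensor}, so $\dim E-\dim U\ge3$.

{\bf A.} No factor is one-dimensional. Otherwise the corresponding singleton lies in the radical of $E$. By Lemma~\ref{lemma:radical} and Proposition~\ref{prop:upper}, a hyperplane of $U$ would then contain a copy of $U_3$, which is impossible since $\dim U_3=\dim U=5$.

So $W=V^{\otimes a}\otimes(V^*)^{\otimes b}$ with $a+b=9$, and we may assume $a\ge b$. The space $E$ has dimension $8$ and carries the quadratic form $q$ from the proof of Proposition~\ref{prop:lower}. By the last sentence of the proof of Proposition~\ref{prop:upper}, with $m=k=2$, this form has type $1$. Hence by \eqref{eq:type}
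\begin{equation}\label{eq:ab}
(a,b)\in\{(9,0),\ (8,1),\ (5,4)\}.
\end{equation}

{\bf B.} We determine the space $\mathcal H\neq0$ of harmonic vectors in $\omega=\omega(U^\circ,(E,q))\cong\C[(U^\circ)^4]$. By Proposition~\ref{prop:first}, it is the sum of the isotypic components of those $Sp(U^\circ)$-modules that are absent from $\C[(U^\circ)^3]$. The pointwise stabilizer of a hyperplane $u^\perp\subset U^\circ$ is $\{1,t_u\}$. So all transvections act on such a module as $-1$, and $\mathcal H$ is the isotypic component of the one-dimensional module with this property. That module is primitive, because $t_u\in N_u$.

A quadruple in $(U^\circ)^4$ is fixed by a transvection unless it is a basis, in which case its stabilizer is trivial. Therefore
\[
\dim\mathcal H=|GL_4(\F_2)|/|Sp_4(\F_2)|=20160/720=28 .
\]

{\bf C.} We identify $\mathcal H$ as an $O(E,q)$-module. The kernel of $\sgn$ is the simple group $\Omega_8^+(2)$. It contains the groups $N_e$, so by Lemma~\ref{lemma:primitive}(i) it has no non-zero fixed vector in $\mathcal H$. The smallest degree of a non-trivial irreducible character of this group is $28$, and there is only one character of this degree \cite{atlas}.

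On the other hand, $(E,q)$ is isometric to the root lattice $E_8$ reduced modulo $2$. This identifies $O(E,q)$ with the quotient of the Weyl group by $\{\pm1\}$. The vectors $e$ with $q(e)=1$ are the images of the roots $\alpha$, and $r_e$ is the image of the reflection $s_\alpha$ (see \cite{atlas}). The exterior square $\Lambda^2\C^8$ of the reflection representation is thus a $28$-dimensional $O(E,q)$-module, and it is non-trivial on $\Omega_8^+(2)$. So $\mathcal H$ and $\Lambda^2\C^8$ have the same irreducible restriction to this subgroup of index two. It follows that $\mathcal H$ is isomorphic to $\Lambda^2\C^8$ or to $\Lambda^2\C^8\otimes\sgn$.

{\bf D.} Write $W\cong\omega\otimes M_0$, where $\dim M_0=4^9/2^{16}=4$. Then $f\in\mathcal H\otimes M_0$. The diagonal action of $G$ commutes with all $T(I,u)$, so it comes from an action on $M_0$. This action is irreducible, since $z$ acts as $-1$.

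Let $\tau$ be the transposition of two isomorphic factors with indices $i,i'$, and put $e=\{i,i'\}$. Then $q(e)=1$, and conjugation by $\tau$ sends $T(I,u)$ to $T(r_eI,u)$. Moreover, $\tau$ commutes with the diagonal action of $G$. By Schur's lemma $\tau$ is a scalar multiple of $\rho(r_e)\otimes1$.

Take the pairs $e=\{i,i+1\}$ within the first $a$ indices and within the last $b$ indices, and lift them to roots $\alpha$. These roots are linearly independent, since they are so modulo $2$. By \eqref{eq:ab} their diagram is $A_8$, $A_7$ or $A_4+A_3$. As $f$ is fixed by the corresponding transpositions, the reflections $s_\alpha$ have a common eigenvector $\xi\ne0$ in $\Lambda^2\C^8$.

The reflections belonging to one component of the diagram are conjugate in the group they generate, so they have the same eigenvalue on $\xi$. If $s_\alpha\xi=-\xi$, then $\alpha\wedge\xi=0$. For a non-zero bivector this cannot hold for three independent vectors $\alpha$, and each component has at least three. So all the eigenvalues are $1$. But $s_\alpha\xi=\xi$ means that $\xi\in\Lambda^2(\alpha^\perp)$. As there are at least seven independent roots, $\xi$ lies in the exterior square of a space of dimension at most one. This contradicts $\xi\neq0$.
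\end{proof}

\begin{problem}
Is there for every positive integer $t$ a finite group whose Noether number is attained only on modules containing some irreducible summand at least $t$ times?
\end{problem}

\subsection{The large Davenport constant}

A finite multiset of elements of a group is a {\it product-one sequence} if its terms multiply to $1$ in some order. Following \cite{GeGryn}, $\mathsf D(G)$ denotes the greatest length of a product-one sequence that cannot be split into two non-empty product-one sequences.

\begin{corollary}
For every group $G$ in Theorem~\ref{thm:main} we have $\beta(G)-\mathsf D(G)\ge j(G)-2$. In particular, this difference is at least $\lfloor2\sqrt n\rfloor-3$ for the extraspecial groups of order $2^{1+2n}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we have to show that $\mathsf D(G)\le\dim U+4$. Suppose that $g_1\cdots g_s=1$ with $s\ge\dim U+5$, and put $u_i=g_iZ$ and $S=\{1,\dots,s\}$. For $I\subseteq S$ let $g(I)$ be the product of the $g_i$, $i\in I$, in increasing order of the indices. Then $g(I)g(J)=g(I+J)z^{b(I,J)}$, where $b$ is the bilinear form
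\[
b(I,J)=\sum_{i\in I,\ i'\in J,\ i>i'}(u_i,u_{i'})+\sum_{i\in I\cap J}Q(u_i).
\]
The subsets $I$ with $g(I)\in Z$, $b(I,S)=0$ and $1\notin I$ form a subspace of $\F_2^s$ of dimension at least three. On this subspace $g(I)=z^{\kappa(I)}$ for a quadratic form $\kappa$. A quadratic form in at least three variables over $\F_2$ has a non-trivial zero $I$. For this $I$ we have $g(I)=1$ and $g(S\setminus I)=g(I)g(S)=1$, and both $I$ and $S\setminus I$ are non-empty. So the sequence splits.
\end{proof}

\subsection{Dependence on the characteristic}\label{subsec:char}

Write $\beta^p(G)$ for the Noether number in an odd characteristic $p$. By \cite[Theorem~4.7]{knop} we have $\beta^p(G)\ge\beta(G)$, with equality for all but finitely many $p$. Thus the value in Theorem~\ref{thm:main} is a lower bound in every odd characteristic, and for each group it is exact in almost all of them. Our proof of the upper bound does not cover the remaining primes. It uses complete reducibility for $\Gamma(Y)$, and it recovers $m$ and $n$ from the eigenvalues \eqref{eq:eigenvalues}, which is not possible modulo $p$.

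\begin{problem}
Does Theorem~\ref{thm:main} hold in every odd characteristic?
\end{problem}

\end{document}
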